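\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal $\ell_0$-Isoperimetry for Convex Bodies\\ via a Divergence Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be a convex body, $n\ge2$. The $\ell_0$ boundary $\partial_0^KS$ of a Borel set $S\subset K$ consists of the points of $K\setminus S$ that differ from a point of $S$ in a single coordinate. Assume that $x_0+rQ\subset K\subset y_0+RQ$ for an unconditional convex body $Q$. We show that if $S$ has relative volume $s\in(0,1/2]$, then
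\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\ge\frac{r}{26R}\min\left\{1,\frac{\log(e/s)}{n}\right\}.
\]
This improves a theorem of Fernandez by a factor of $n$ and proves the conjecture made in that work. When $R\ge18r$, the bound is optimal up to an absolute constant for every $n$, $Q$ and $s$.

For Euclidean balls we go further. We determine the worst $\ell_0$-isoperimetric coefficient for every ratio $R/r\ge1$, up to a constant if $R/r\ge1+(\log n)/n$ and up to $O(\sqrt{\log n})$ otherwise. Using the recently proved KLS conjecture, we also show that isotropic bodies have coefficient at least $c/n$, which is optimal up to $O(\log n)$. As an application, coordinate hit-and-run mixes in $O(n^3(R/r)^2)$ steps from an $e^{O(n^2)}$-warm start, and this order cannot be improved.

The proof integrates the divergence of a weighted Brenier displacement along coordinate fibers.
\end{abstract}

\section{Introduction}

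Coordinate hit-and-run (CHAR) is the Gibbs sampler for the uniform distribution on a convex body $K\subset\R^n$. From a point $x$ it picks a uniformly random index $i$ and jumps to a uniform point of the \emph{$i$-fiber} $K\cap(x+\R e_i)$. The points outside a set $S\subset K$ that lie on a fiber meeting $S$ form its \emph{$\ell_0$ boundary} $\partial_0^KS$. The \emph{one-set coefficient} of $K$ is
\[
 \xi_0(K)=\inf\left\{\frac{\vol(\partial_0^KS)}{\vol(S)}:\ S\subset K\text{ Borel},\ 0<\vol(S)\le\tfrac12\vol(K)\right\}.
\]
Two sets $A,B\subset K$ are \emph{axis-disjoint} if no fiber meets both. In that case $K\setminus(A\cup B)$ contains the boundary of each. So $\xi_0(K)$ is a lower bound for the \emph{separator coefficient} $\psi_0(K)$, the infimum of $\vol(K\setminus(A\cup B))/\min\{\vol(A),\vol(B)\}$ over such pairs.

Let $Q$ be an \emph{unconditional} convex body, that is, one invariant under all sign changes of the coordinates. Following \cite{F2}, we say that $K$ has \emph{$Q$-regularity $(r,R)$} if
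\begin{equation}\label{eq:reg}
 x_0+rQ\subset K\subset y_0+RQ
\end{equation}
for some $x_0,y_0$. We write $\kappa=R/r\ge1$ throughout. An initial law is \emph{$M$-warm} if its density with respect to the uniform law is at most $M$.

\subsection{$\ell_0$ isoperimetry and the mixing time of CHAR}

Laddha and Vempala \cite{LV} and Narayanan and Srivastava \cite{NS} proved that CHAR mixes in polynomial time from a warm start. The first of these proofs rests on a separator inequality obtained by tiling $K$ with cubes. Narayanan, Rajaraman and Srivastava \cite{NRS} used Whitney cubes to obtain $\psi_0(K)\ge cn^{-7/2}/\kappa$ for $Q=B_\infty^n$, together with mixing from a cold start. Fernandez \cite{F1} showed that $\psi_0$ has order $n^{-1/2}$ on the cube and is $O(n^{-1/2})$ on every body.

The strongest previous bound under \eqref{eq:reg} is also due to Fernandez \cite{F2}. By routing a set $S$ of relative volume $s\le1/2$ along coordinate discretizations of transport maps, that paper proves
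\begin{equation}\label{eq:old}
 \frac{\vol(\partial_0^KS)}{\vol(S)}\ge\frac{c}{n\kappa}\min\left\{1,\frac{\log(e/s)}{n}\right\}.
\end{equation}
It gives examples within a factor of $n$ of \eqref{eq:old} when $s$ is constant or exponentially small, and conjectures that \eqref{eq:old} holds with an extra factor of $n$. It also asks what happens as $\kappa\to1$.

Two other works bound the convergence of Gibbs samplers without isoperimetry. Ascolani, Lavenant and Zanella \cite{ALZ} prove entropy contraction for smooth, strongly log-concave targets by applying a Knothe map one coordinate at a time. Kook and Vempala \cite{KV} prove that CHAR has spectral gap at least $cr^2/(n^3C_{\rm PI})$, where $r$ is the Euclidean inradius and $C_{\rm PI}$ is the Poincar\'e constant. Tested on indicator functions, this gives only $\xi_0(K)\ge cr^2/(n^3C_{\rm PI})$.

\subsection{Optimal $\ell_0$ isoperimetry and mixing time bounds}

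Our main result proves the conjecture of \cite{F2}.

\begin{theorem}[Optimal lower bound]\label{thm:main}
Let $n\ge2$, let $Q\subset\R^n$ be an unconditional convex body, and let $K$ have $Q$-regularity $(r,R)$. Every Borel set $S\subset K$ of relative volume $s\in(0,1/2]$ satisfies
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\ge\frac{r}{26R}\min\left\{1,\frac{\log(e/s)}{n}\right\}.
\]
In particular, $\psi_0(K)\ge\xi_0(K)\ge r/(26nR)$.
\end{theorem}

In the Euclidean case the outer radius can be replaced by an intrinsic quantity, and the bound improves as $\kappa\to1$. Let $h(K)$ be the \emph{Cheeger constant} of $K$. This is the infimum, over sets $A\subset K$ of at most half the volume, of the perimeter of $A$ in the interior of $K$ divided by $\vol(A)$. We call $K$ \emph{isotropic} if its uniform law has mean $0$ and covariance $I$.

\begin{theorem}[Euclidean refinements]\label{thm:euclid}
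Let $n\ge2$ and let $K\subset\R^n$ be a convex body.
\begin{enumerate}[label=(\roman*)]
\item If $K$ contains a Euclidean ball of radius $r$, then
\[
 \xi_0(K)\ge c\min\left\{\frac{r\,h(K)}{n},\frac1{\sqrt{n\log n}}\right\}.
\]
\item If $K$ is isotropic, then $\xi_0(K)\ge c/n$.
\item If $K$ has $B_2^n$-regularity $(r,R)$, then
\[
 \xi_0(K)\ge\frac{c}{\sqrt{n\log n}+n\sqrt{\kappa^2-1}}.
\]
\end{enumerate}
\end{theorem}

Part (ii) improves the order $n^{-5/2}$ obtained in \cite{F2}. It is the only statement that uses the recent proof of the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{BKL}. Klartag's earlier bound \cite{Klartag} would give $c/(n\sqrt{\log n})$.

The same method bounds the spectral profile of CHAR, and hence its mixing time.

\begin{theorem}[Cold starts]\label{thm:mix}
Under the hypotheses of Theorem~\ref{thm:main}, for $0<\eps\le1/2$, CHAR from an $M$-warm start is within total variation distance $\eps$ of uniform after
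\[
 C\kappa^2\left(n^3\log(1/\eps)+n\log M\right)
\]
steps.
\end{theorem}

The uniform law on $x_0+rQ$ is $\kappa^n$-warm, so from this start the bound is
$C\kappa^2(n^3\log(1/\eps)+n^2\log\kappa)$. The corresponding bound in \cite{F2} is $C\kappa^2(n^6+n^5\log\kappa)\log(1/\eps)$. For $Q=B_2^n$, the bound $Cn^3r^{-2}C_{\rm PI}\log(M/\eps)$ of \cite{KV} has order $n^4\kappa^2\log\kappa$ from the same start when $C_{\rm PI}\asymp R^2$. That bound remains the better one when $C_{\rm PI}$ is much smaller than $R^2$, for instance in isotropic position.

\subsection{Matching upper bound constructions}

Theorem~\ref{thm:main} is sharp at every volume scale, including the intermediate scales left open in \cite{F2}.

\begin{theorem}[Upper bounds for every $Q$]\label{thm:upper}
Let $n\ge2$, let $Q$ be unconditional, and let $R>r>0$. In each case below there is a convex body $K$ with $Q$-regularity $(r,R)$ and the stated property.
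\begin{enumerate}[label=(\roman*)]
\item If $\kappa\ge18$ and $s\in(0,1/2]$ is given, some $S\subset K$ of relative volume $s$ satisfies
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\le\frac{108r}{R}\min\left\{1,\frac{\log(1/s)}{n}\right\}.
\]
\item If $\kappa\ge18$, CHAR on $K$ from some $2$-warm start stays at total variation distance at least $1/12$ from uniform for $cn^3\kappa^2$ steps.
\item If $\kappa\le2$, then $\xi_0(K)\le C/(n(\kappa-1)^2)$.
\end{enumerate}
\end{theorem}

Thus the worst value of $\xi_0$ has order $1/n$ for every $Q$ and every fixed $\kappa>1$. The next two examples complement Theorem~\ref{thm:euclid}.

\begin{proposition}[Capped cylinder]\label{prop:cyl}
For all $n\ge2$ and $\kappa\ge1$ there is a convex body with $B_2^n\subset K\subset\kappa B_2^n$ and $\xi_0(K)\le C/(\sqrt n+n\sqrt{\kappa^2-1})$.
\end{proposition}

\begin{proposition}[Rotated cube]\label{prop:cube}
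For every $n\ge2$ there is an isotropic cube $K\subset\R^n$ with $\xi_0(K)\le6(1+\log n)/n$.
\end{proposition}

\subsection{Proof idea: Charging the boundary only once}

Let $u$ be a vector field that vanishes on $\partial K$. Then $\partial_iu_i$ integrates to zero along each $i$-fiber. A fiber that meets $S$ lies in $S\cup\partial_0^KS$, so
\begin{equation}\label{eq:idea}
 \int_S\operatorname{div}u\le\int_{\partial_0^KS}\sum_i(\partial_iu_i)_-.
\end{equation}
The routing in \cite{F2} charges the boundary once for each of about $n^2\kappa$ moves. Inequality \eqref{eq:idea} charges it once, and needs only a \emph{lower} bound on the diagonal derivatives of $u$.

Gradients of convex functions supply such a bound. We take $u=\eta\,(T-\mathrm{Id})$, where $\eta$ is a concave weight that vanishes on $\partial K$, and $T$ is the Brenier map from the weighted measure on $S$ to the weighted measure on $K$. Then the integrand on the right of \eqref{eq:idea} is at most $2n\kappa$, while $\operatorname{div}u\ge c\,\eta\log(e/s)$ on $S$. A radial field handles the case in which $\eta$ is small on most of $S$. For Theorem~\ref{thm:euclid} we restrict the length of the transport, and we show that $\sum_i(1-\partial_iT_i)_+$ has a Gaussian tail at scale $\sqrt n$.

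Several ingredients are borrowed. Comparing a divergence with a Jacobian is the mechanism of Gromov's proof of the isoperimetric inequality \cite{MS,FMP}, and our weighted computation follows Cordero-Erausquin \cite{CE}. Brenier maps were brought to $\ell_0$ isoperimetry in \cite{F2}, and \cite{ALZ} splits a transport map into its coordinates. Kook and Vempala \cite{KV} use a field that vanishes on $\partial K$ and has prescribed divergence as an $L^2$ dual certificate for CHAR. What is new here is a certificate with pointwise one-sided bounds, which a vertex boundary requires.

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:lower} proves the lower bounds and Theorem~\ref{thm:mix}, and Section~\ref{sec:upper} gives the examples. Section~\ref{sec:remarks} lists what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive absolute constants that may change from line to line. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_Q$ for the norm with unit ball $Q$, and $t_\pm=\max\{\pm t,0\}$. In Sections~\ref{sec:prelim}, \ref{sec:lower} and~\ref{sec:appendix} we translate and dilate so that $x_0=0$ and $\vol(K)=1$. Then
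\[
 rQ\subset K,\qquad \|x-y\|_Q\le2R\quad(x,y\in K).
\]

\subsection{$\ell_0$ boundary and fiber families}

For a Borel set $S\subset K$, let $\partial_{0,i}S$ be the set of points of $K\setminus S$ whose $i$-fiber meets $S$. Thus $\partial_0S:=\partial_0^KS=\bigcup_i\partial_{0,i}S$. These sets are analytic, hence Lebesgue measurable.

\begin{definition}
Integrable functions $w_1,\dots,w_n$ on $K$ form a \emph{fiber family} if, for each $i$, the integral of $w_i$ along almost every $i$-fiber is at most zero.
\end{definition}

\begin{lemma}[Charging lemma]\label{lem:charge}
For every fiber family and every Borel set $S\subset K$,
\[
 \int_S\sum_iw_i\le\int_{\partial_0S}\sum_i(w_i)_-.
\]
\end{lemma}

\begin{proof}
The disjoint union $S\cup\partial_{0,i}S$ is a union of $i$-fibers. By Fubini's theorem,
\[
 \int_Sw_i\le-\int_{\partial_{0,i}S}w_i\le\int_{\partial_0S}(w_i)_-.
\]
Sum over $i$.
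\end{proof}

\subsection{The depth weight}

Let $\rho(x)=\inf\{t\ge0:x\in tK\}$. On $K$, put
\[
 \eta=1-\rho^n,\qquad d\nu=2\eta\,dx.
\]
The function $\eta$ is concave and Lipschitz. It is positive in the interior of $K$ and zero on $\partial K$. Since $\vol\{\rho^n\le t\}=t$, it is uniformly distributed on $[0,1]$. Hence $\nu$ is a probability measure, and
\begin{equation}\label{eq:nu}
 \nu(E)\le t(2-t)\qquad\text{whenever }\vol(E)=t.
\end{equation}

\begin{lemma}\label{lem:weight}
For almost every $x\in K$, and all $y\in K$ and $v\in\R^n$,
\begin{gather}
 \ip{\nabla\eta(x)}{y-x}\ge\eta(y)-\eta(x),\qquad
 \ip{\nabla\eta(x)}{x}=-n(1-\eta(x)),\label{eq:concave}\\
 \sum_i|v_i\,\partial_i\eta(x)|\le n\rho(x)^{n-1}\frac{\|v\|_Q}{r}.\label{eq:grad}
\end{gather}
\end{lemma}

\begin{proof}
The two relations in \eqref{eq:concave} follow from concavity of $\eta$ and homogeneity of $\rho$. Subadditivity of $\rho$ gives $\ip{\nabla\rho(x)}{z}\le\rho(z)\le\|z\|_Q/r$ for every $z$. Take $z_i=\pm v_i$, with signs chosen so that $z_i\partial_i\rho(x)\ge0$. Since $Q$ is unconditional, $\|z\|_Q=\|v\|_Q$, and \eqref{eq:grad} follows.
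\end{proof}

\subsection{Convex transport and image-volume formulas}

A convex function $\varphi:\R^n\to\R$ has a second-order Taylor expansion at almost every point, by Aleksandrov's theorem. We write $T=\nabla\varphi$ and $H=\nabla^2\varphi\succeq0$ for its coefficients. We call $\varphi$ \emph{admissible} if $T(x)\in K$ for almost every $x\in K$. We use three standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} \emph{Existence} \cite{Brenier,McCann95}. For absolutely continuous probability measures $\mu_0,\mu_1$ on $K$, there is an admissible $\varphi$ such that $T$ pushes $\mu_0$ forward to $\mu_1$. (If $\varphi_0$ is the usual Brenier potential and $\varphi_0^*$ is its conjugate, take $\varphi(x)=\sup_{y\in K}[\ip xy-\varphi_0^*(y)]$.)
\item\label{T2} \emph{Monge--Amp\`ere equation} \cite[Theorem 4.4 and Remark 4.5]{McCann97}. If $T$ pushes a finite measure $f\,dx$ forward to $g\,dy$, then $f=g(T)\det H$ almost everywhere on $\{f>0\}$.
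\item\label{T3} \emph{Image volume} \cite[Corollary 4.3]{McCann97}. For every convex $\varphi$ and every Borel function $F\ge0$, we have $\int F(T)\det H\,dx\le\int F\,dy$.
\end{enumerate}

\section{The lower bound}\label{sec:lower}

Fix a Borel set $S\subset K$ with $s=\vol(S)\in(0,1/2]$, and put
\[
 m=\vol(\partial_0S),\qquad L=\log(e/s).
\]
By \eqref{eq:nu},
\begin{equation}\label{eq:L}
 \log\frac1{\nu(S)}\ge\log\frac1{s(2-s)}\ge\frac L6.
\end{equation}
For the last step, note that the difference of the two sides is decreasing on $(0,1/2]$ and that $\log(4/3)>(1+\log2)/6$.

\subsection{The fiber family of a convex potential}

For an admissible $\varphi$, define almost everywhere on $K$
\begin{equation}\label{eq:w}
 w_i=\eta\,(H_{ii}-1)+(T_i-x_i)\,\partial_i\eta.
\end{equation}

\begin{lemma}\label{lem:family}
The functions \eqref{eq:w} form a fiber family. Almost everywhere on $K$,
\begin{equation}\label{eq:cost}
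 \sum_i(w_i)_-\le n\eta+\sum_i|(T_i-x_i)\partial_i\eta|\le2n\kappa.
\end{equation}
Moreover, let $\beta>0$. At almost every point where $\eta(T)\det H\ge\beta\eta$,
\begin{equation}\label{eq:gain}
 \sum_iw_i\ge\eta\log\beta.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize an $i$-fiber by $x_i=t\in[a,b]$, and let $p(t)$ be the right derivative of $\varphi$ along it. The function $p$ is nondecreasing, and it is bounded uniformly over all fibers. The product $\eta\,(p-t)$ has bounded variation and vanishes at $a$ and $b$. Since $\eta\ge0$ and $dp\ge p'\,dt$,
\[
 0=\int_a^bd\bigl[\eta\,(p-t)\bigr]\ge\int_a^b\bigl[\eta\,(p'-1)+(p-t)\,\eta'\bigr]\,dt.
\]
At almost every point of almost every fiber we have $p=T_i$, $p'=H_{ii}$ and $\eta'=\partial_i\eta$. The uniform bound on $p$ also shows that $H_{ii}$, and hence $w_i$, is integrable. So the $w_i$ form a fiber family.

The first inequality in \eqref{eq:cost} holds because $H_{ii}\ge0$. By \eqref{eq:grad}, the middle expression is at most $n(1-\rho^n)+2n\kappa\rho^{n-1}$. This is at most $2n\kappa$, because for $n\ge2$
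\[
 1-\rho^n\le1-\rho^{2(n-1)}\le2\kappa(1-\rho^{n-1}).
\]

Now suppose that $\eta(T)\det H\ge\beta\eta>0$. Two applications of $\log t\le t-1$ give
\[
 \tr H-n\ge\log\det H\ge\log\beta-\log\frac{\eta(T)}{\eta}\ge\log\beta+1-\frac{\eta(T)}{\eta}.
\]
Multiply by $\eta$ and add the inequality $\ip{\nabla\eta}{T-x}\ge\eta(T)-\eta$ from \eqref{eq:concave}. This gives \eqref{eq:gain}.
\end{proof}

\subsection{Radial transport and Brenier transport}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take $\varphi=0$, which is admissible because $0\in K$. Its fiber family is $w_i^0=-\eta-x_i\partial_i\eta$. By \eqref{eq:concave},
\begin{equation}\label{eq:radial}
 \sum_iw_i^0=n(1-2\eta).
\end{equation}
Lemma~\ref{lem:charge} and \eqref{eq:cost} give
\begin{equation}\label{eq:shell}
 s-\nu(S)\le2\kappa m.
\end{equation}

Next, use \ref{T1} to choose $\varphi$ such that $T$ pushes $\nu|_S/\nu(S)$ forward to $\nu$. By \ref{T2}, $\eta(T)\det H=\eta/\nu(S)$ almost everywhere on $S$. Lemmas~\ref{lem:charge} and~\ref{lem:family} give
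\[
 \frac{\nu(S)}2\log\frac1{\nu(S)}\le\int_S\sum_iw_i\le2n\kappa m.
\]
By \eqref{eq:L}, $\nu(S)\le24n\kappa m/L$. Adding \eqref{eq:shell}, we obtain
\[
 s\le\kappa m\left(2+\frac{24n}{L}\right)\le26\kappa m\max\left\{1,\frac nL\right\}.\qedhere
\]
\end{proof}

\subsection{Short-range transport}

In this subsection $Q=B_2^n$. The cost in \eqref{eq:cost} has a term of size $n$ from the Hessian and a term of size $n\kappa$ from the displacement. We reduce both.

For $0<t\le1/2$, let $\delta_K(t)$ be the supremum of the Euclidean distance between two compact subsets of $K$, each of volume at least $t$. The following lemma is a form of optimal partial transport (compare \cite{CM}). Its proof is in the appendix.

\begin{lemma}[Short-range transport]\label{lem:short}
Let $E\subset K$ be Borel with $0<\nu(E)\le4/5$, and let $\delta>\delta_K(\nu(E)/20)$. There are an admissible $\varphi$ and a Borel set $G\subset E$ such that:
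\begin{enumerate}[label=(\roman*)]
\item $|T(x)-x|\le\delta$ for almost every $x\in K$;
\item $\eta(T)\det H\ge\eta/\nu(E)$ almost everywhere on $G$;
\item $T(x)=x$ and $H=I$ almost everywhere on $E\setminus G$;
\item $\nu(G)\ge\nu(E)/10$.
\end{enumerate}
\end{lemma}

To control the Hessian term, we keep the deficit in the transport proof of the Pr\'ekopa--Leindler inequality \cite{McCann97}.

\begin{lemma}[Gaussian tail for the contraction]\label{lem:tail}
Let $\varphi$ be admissible and put $N=\sum_i(1-H_{ii})_+$. If $\eta(T)\det H\ge\eta$ almost everywhere on a Borel set $G\subset K$, then
\[
 \int_G\eta\,e^{N^2/(8n)}\le\frac12.
\]
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $H$. They are positive almost everywhere on $G$. The diagonal of $H$ is obtained from them by a doubly stochastic matrix, so
\[
 N^2\le\Bigl(\sum_j(1-\lambda_j)_+\Bigr)^2\le n\sum_j(1-\lambda_j)_+^2.
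\]
For $\lambda>0$,
\[
 \log\frac{1+\lambda}{2\sqrt\lambda}=-\frac12\log\left(1-\frac{(1-\lambda)^2}{(1+\lambda)^2}\right)\ge\frac{(1-\lambda)_+^2}{8}.
\]
Hence $\det\frac{I+H}2\ge\sqrt{\det H}\,e^{N^2/(8n)}$.

The midpoint map $X=(x+T)/2$ is the gradient of a convex function, and $\eta(X)\ge\sqrt{\eta\,\eta(T)}$ by concavity. Therefore
\[
 \eta(X)\det\frac{I+H}{2}\ge\eta\,e^{N^2/(8n)}\qquad\text{almost everywhere on }G.
\]
By \ref{T3}, the integral of the left side over $G$ is at most $\int_K\eta=1/2$.
\end{proof}

\begin{proposition}\label{prop:profile}
If $K$ has $B_2^n$-regularity $(r,R)$, then
\[
 \frac ms\ge c\min\left\{\frac1\kappa,\ \frac{L}{\sqrt{n(L+\log n)}+n\,\delta_K(s/25)/r}\right\}.
\]
\end{proposition}

\begin{proof}
We may assume that $m\le s/(100\kappa)$. Then $\nu(S)\ge0.98s$ by \eqref{eq:shell}. Choose a Borel set $E$ with $S\cup\partial_0S\subset E\subset K$ and $\vol(E)=s+m\le1.01s$. By \eqref{eq:nu},
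\[
 0.98s\le\nu(E)\le\min\{4/5,\ 2.02s\}.
\]
It follows that $\nu(E)/20\ge s/25$ and $\log(1/\nu(E))\ge L/9$.

Apply Lemma~\ref{lem:short} with any $\delta>\delta_K(s/25)$, and form the family \eqref{eq:w}. It vanishes almost everywhere on $E\setminus G$. Also
\[
 \nu(S\cap G)\ge\nu(E)/10-2m\ge s/20.
\]
By \eqref{eq:gain}, Lemma~\ref{lem:charge} and \eqref{eq:grad},
\[
 \frac{sL}{360}\le\int_S\sum_iw_i\le\int_{G\cap\partial_0S}\left(\eta N+\frac{n\delta}{r}\right).
\]
Put $\tau=\sqrt{8n\log(360n/s)}$. Since $N\le n$, Lemma~\ref{lem:tail} gives
\[
 \int_{G\cap\{N>\tau\}}\eta N\le\frac n2\,e^{-\tau^2/(8n)}=\frac s{720}.
\]
As $L\ge1$, we conclude that $sL/720\le m(\tau+n\delta/r)$. Finally, $\tau\le C\sqrt{n(L+\log n)}$, and we may let $\delta$ decrease to $\delta_K(s/25)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
We use the bound $\sqrt{n(L+\log n)}\le CL\sqrt{n\log n}$ in (i) and (iii).

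(i) Write $h=h(K)$. For compact $X\subset K$, the Cheeger inequality shows that $\vol((X+uB_2^n)\cap K)$ grows in $u$ at exponential rate at least $h$ until it reaches $1/2$. Two compact subsets of $K$ of volume at least $1/2$ must meet. Hence
\[
 \delta_K(t)\le\frac2h\log\frac1{2t},
\]
and in particular $\delta_K(s/25)\le CL/h$.

Let $x,y\in K$ realize the diameter $D$ of $K$. The sets $x+(K-x)/4$ and $y+(K-y)/4$ have volume $4^{-n}$ and are at distance at least $D/2$. So $D\le2\delta_K(4^{-n})\le6n/h$. Now apply Proposition~\ref{prop:profile} with $R=D$.

(ii) An isotropic body contains $B_2^n$ \cite[Theorem 4.1]{KLS}. It satisfies $h(K)\ge c$ by \cite[Theorem 1.1]{BKL}, in its equivalent isoperimetric form. Since $r\,h(K)$ is invariant under dilation, (i) applies.

(iii) We use the Brunn--Minkowski argument for concentration from \cite{ABV}. Let $X,Y\subset K$ be compact sets of volume at least $t$ and at distance $d$. By the parallelogram law, $(X+Y)/2$ lies in the ball of radius $\sqrt{R^2-d^2/4}$ about $y_0$. By the Brunn--Minkowski inequality, its volume is at least $t\ge t\vol(rB_2^n)$. Thus
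\[
 R^2-\frac{d^2}{4}\ge t^{2/n}r^2\ge r^2\left(1-\frac2n\log\frac1t\right).
\]
Taking $t=s/25$ gives $n\,\delta_K(s/25)/r\le2n\sqrt{\kappa^2-1}+C\sqrt{nL}$. Since $\kappa\le1+\sqrt{\kappa^2-1}$, the claim follows from Proposition~\ref{prop:profile}.
\end{proof}

\subsection{The spectral profile of CHAR}

We return to general $Q$. Norms and inner products of functions are taken in $L^2(K)$. Let $P_i$ be the orthogonal projection that averages a function over $i$-fibers. The transition operator of CHAR is $P=\frac1n\sum_iP_i$. It satisfies $0\le P\le I$ and
\[
 \ip{f}{(I-P)f}=\frac{\cE(f)}n,\qquad\text{where}\quad\cE(f)=\sum_i\|f-P_if\|^2.
\]

\begin{proposition}\label{prop:spectral}
If $f\in L^2(K)$ vanishes outside $S$, then
\[
 \cE(f)\ge\frac{c}{\kappa^2}\min\left\{1,\frac Ln\right\}^2\|f\|^2.
\]
\end{proposition}

\begin{proof}
We first build a bounded fiber family. Take the Brenier family $w_i$ from the proof of Theorem~\ref{thm:main}. Put $p_i=(H_{ii}-1)_+$ and $\theta=3n/\max\{3n,\sum_jp_j\}$, and define
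\[
 \widetilde w_i=w_i-(1-\theta)\,\eta\,p_i.
\]
These functions form a fiber family because $\widetilde w_i\le w_i$. By \eqref{eq:cost}, $\sum_i|\widetilde w_i|\le3n+2n\kappa\le5n\kappa$.

Let $\gamma=\min\{n,\log(1/\nu(S))\}$. We claim that $\sum_i\widetilde w_i\ge\gamma\eta$ almost everywhere on $S$. Where $\theta=1$, this follows from \eqref{eq:gain}. Where $\theta<1$, \eqref{eq:concave} gives
\[
 \sum_i\widetilde w_i\ge(3n-n)\eta+\eta(T)-\eta\ge n\eta.
\]
Now set $z_i=2\widetilde w_i+(\gamma/n)w_i^0$. By \eqref{eq:radial} and \eqref{eq:cost}, this fiber family satisfies, almost everywhere,
\[
 \sum_iz_i\ge\gamma\ \text{ on }S,\qquad\sum_i|z_i|\le W:=12n\kappa\ \text{ on }K.
\]

Write $d_i=f-P_if$. The function $(P_if)^2$ is nonnegative and constant on $i$-fibers, so $\int(P_if)^2z_i\le0$. Hence
\[
 \gamma\|f\|^2\le\sum_i\int\bigl(f^2-(P_if)^2\bigr)z_i=\sum_i\int(2f-d_i)\,d_iz_i
 \le2W\|f\|\sqrt{\cE(f)}+W\cE(f).
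\]
Since $\gamma\le W$, this forces $\sqrt{\cE(f)}\ge\gamma\|f\|/(3W)$. Finally, $\gamma\ge\min\{n,L\}/6$ by \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
We follow the spectral profile method of \cite{GMT}. Let $q$ be a probability density on $K$ and let $V=\|q-1\|^2$. We claim that
\begin{equation}\label{eq:nash}
 \cE(q)\ge\frac c{\kappa^2}\min\left\{1,\frac{\log(e+V)}n\right\}^2V.
\end{equation}
The variance along a fiber is half the mean squared difference of two independent values. Hence $\cE(q)\ge\cE((q-b)_+)+\cE((q-b)_-)$ for every real $b$.

If $V\le8$, let $b$ be a median of $q$. Apply Proposition~\ref{prop:spectral} to both parts and use $\|q-b\|^2\ge V$. If $V>8$, apply it to $f=(q-V/4)_+$. This function vanishes outside a set of volume at most $4/V$, and $f^2\ge q^2-Vq/2$ gives $\|f\|^2\ge V/2$. This proves \eqref{eq:nash}.

Let $q_t$ be the density after $t$ steps and let $V_t=\|q_t-1\|^2$, so that $V_0\le M$. Since $P^2\le P$, we have $V_{t+1}\le V_t-\cE(q_t)/n$. By \eqref{eq:nash}, the decay has three phases.
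\begin{itemize}
\item After at most $Cn\kappa^2\log M$ steps, $\log V_t\le n$.
\item For $1\le2^j\le n$, reducing $\log V_t$ from $2^{j+1}$ to $2^j$ takes at most $Cn^3\kappa^22^{-j}$ steps. These times sum to at most $Cn^3\kappa^2$.
\item A further $Cn^3\kappa^2\log(1/\eps)$ steps give $V_t\le\eps^2$.
\end{itemize}
The total variation distance is at most $\sqrt{V_t}/2$, which completes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Invertible diagonal maps preserve fibers, relative volumes and unconditionality. In proving Theorem~\ref{thm:upper} we may therefore assume that $\|e_i\|_Q=1$ for all $i$. Write $x=(x_1,x_2,z)$ with $z\in\R^{n-2}$, and put $\|z\|=\|(0,0,z)\|_Q$. Averaging over sign changes shows that coordinate projections do not increase $\|\cdot\|_Q$. Hence
\begin{equation}\label{eq:norms}
 \max\{|x_1|,|x_2|,\|z\|\}\le\|x\|_Q\le|x_1|+|x_2|+\|z\|.
\end{equation}
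Let $b=\vol_{n-2}\{\|z\|\le1\}$, with $b=1$ if $n=2$. For $a>0$ and integers $p\ge1$,
\[
 I_p(a):=\int(a-\|z\|)_+^p\,dz=b\,\frac{p!\,(n-2)!}{(n-2+p)!}\,a^{n-2+p}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that $\kappa\ge18$. Put $\Lambda=R-6r$, so that $\Lambda\ge12r$ and $\Lambda\ge2R/3$. For $0<\theta\le1$, let
\[
 \beta=\frac{6r(1-\theta)}{\Lambda}\le\frac12,\qquad a(t)=6r\theta+\beta t,
\]
and define the sheared frustum
\[
 K_\theta=\{x:\ 0\le x_1\le\Lambda,\ \ |x_2-x_1|+\|z\|\le a(x_1)\}.
\]
We have $3r\le a(t)\le6r$ on $[\Lambda/2,\Lambda]$. By \eqref{eq:norms},
\[
 (3\Lambda/4,3\Lambda/4,0)+rQ\subset K_\theta\subset(\Lambda/2,\Lambda/2,0)+RQ.
\]

(i) Take $K=K_\theta$ with $\theta=s^{1/n}$. The section at $x_1=t$ has volume $2I_1(a(t))$. So $S=K\cap\{x_1<\tau\}$ satisfies
\[
 \vol(S)=\frac{2b}{n(n-1)\beta}\bigl(a(\tau)^n-a(0)^n\bigr).
\]
Choose $\tau$ so that $S$ has relative volume $s$. Then $a(0)^n=s(6r)^n$ and $a(\tau)^n=s(2-s)(6r)^n$. Hence $a(\tau)^n-a(0)^n\ge a(\tau)^n/3$.

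Only a change of $x_1$ can leave $S$. If $x\in\partial_0^KS$, then $x_1\ge\tau$, and $x_2+\|z\|\le t+a(t)$ for some $t<\tau$. Put $u=a(\tau)-\|z\|$. Using also $x\in K$, we get
\[
 \tau-u+(1-\beta)(x_1-\tau)\le x_2\le\tau+u.
\]
For fixed $z$, this confines $(x_1,x_2)$ to a triangle of area $2u_+^2/(1-\beta)\le4u_+^2$. Therefore
\[
 \vol(\partial_0^KS)\le4I_2(a(\tau))=\frac{8b\,a(\tau)^n}{n(n-1)}\le12\beta\vol(S).
\]
Since $12\beta\le108(1-s^{1/n})\,r/R$ and $1-s^{1/n}\le\min\{1,\log(1/s)/n\}$, (i) follows.

(ii) Take $K=K_1$, with its uniform probability measure, and let $f=2x_1/\Lambda-1$. Then $|f|\le1$, $f$ has mean zero, and $\|f\|^2=1/3$. We have $P_if=f$ for $i\ge2$, and $|f-P_1f|\le2(6r-\|z\|)/\Lambda$. The density of $z$ is proportional to $(6r-\|z\|)_+$, so
\[
 \cE(f)\le\frac{4I_3(6r)}{\Lambda^2I_1(6r)}=\frac{24(6r)^2}{n(n+1)\Lambda^2}\le\frac{C}{n^2\kappa^2}.
\]
Since $I-P^t\le t(I-P)$, we get $\ip{P^tf}{f}\ge1/3-t\cE(f)/n\ge1/6$ for $t\le cn^3\kappa^2$. For such $t$, the chain started from the $2$-warm density $1+f$ is at total variation distance $\frac12\|P^tf\|_{L^1}\ge1/12$ from uniform.

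(iii) Scale so that $r=1$. Put $\beta=(\kappa-1)/4\le1/4$ and $a=1+2\beta$, and let
\[
 K=\{x\in\kappa Q:\ \|z\|+\beta|x_1-x_2|\le a\}.
\]
Then $Q\subset K\subset\kappa Q$. Since $\xi_0\le1$ for every body, we may assume that $n\beta^2\ge1$.

The set $S=K\cap\{x_1<0\}$ has half the volume of $K$. Its boundary points satisfy $x_1\ge0$ and $x_1-u\le x_2\le u$, where $u=(a-\|z\|)/\beta$. Hence
\[
 \vol(\partial_0^KS)\le\frac{2I_2(a)}{\beta^2}=\frac{4b\,a^n}{n(n-1)\beta^2}.
\]
By \eqref{eq:norms}, $K$ contains every point with $|x_1|\le\beta/2$, $|x_2-x_1|\le\beta/2$ and $\|z\|\le a-\beta|x_2-x_1|$. Thus
\[
 \vol(K)\ge\frac{2b}{n-1}\left(a^{n-1}-(a-\beta^2/2)^{n-1}\right)\ge\frac{c\,b\,a^{n-1}}{n-1},
\]
and so $\xi_0(K)\le C/(n\beta^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyl}]
We cut by counting signs, as in \cite{F1,F2}. Let $\Pi$ be the orthogonal projection onto $\one^\perp$, where $\one=(1,\dots,1)$, and let
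\[
 K=\{x:\ |x|\le\kappa,\ |\Pi x|\le1\}.
\]
This body contains $B_2^n$, and also a cylinder of radius $1$ and height $2\sqrt{\kappa^2-1}$. Writing $\omega_n=\vol(B_2^n)$ and using $\omega_{n-1}\ge c\sqrt n\,\omega_n$, we get
\[
 \vol(K)\ge c\,\omega_n\bigl(1+\sqrt{n(\kappa^2-1)}\bigr).
\]

Let $k=\lfloor n/2\rfloor$, and let $\mathcal C$ be the cone of points with exactly $k$ positive coordinates. Put $v=\vol(\mathcal C\cap\{|\Pi x|\le1\})$. Let $\Phi$ be the standard normal distribution function. By homogeneity and the identity $\int_\R e^{-|x-t\one|^2/2}\,dt=\sqrt{2\pi/n}\,e^{-|\Pi x|^2/2}$,
\[
 2^{n/2}\,\Gamma\!\left(1+\tfrac n2\right)v=\int_{\mathcal C}e^{-|\Pi x|^2/2}\,dx
 =\sqrt n\,(2\pi)^{(n-1)/2}\int_\R\binom nk\Phi(t)^k(1-\Phi(t))^{n-k}\,dt.
\]
Since $\Phi'\ge c\,\Phi(1-\Phi)$, the last integral is at most
\[
 C\binom nk\int_0^1u^{k-1}(1-u)^{n-k-1}\,du=\frac{Cn}{k(n-k)}\le\frac Cn.
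\]
Hence $v\le C\omega_n/\sqrt n$. So the relative volume $p$ of $\mathcal C\cap K$ is at most $C/(\sqrt n+n\sqrt{\kappa^2-1})$.

Let $S$ be the set of points of $K$ with fewer than $k$ positive coordinates. Then $\partial_0^KS\subset\mathcal C$. By central symmetry, the relative volume of $S$ lies in $[1/2-p,1/2]$. If $p\le1/4$, this gives $\xi_0(K)\le4p$. Otherwise $\xi_0(K)\le1\le4p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Let $U$ be the orthogonal Hartley matrix, with entries
\[
 U_{jk}=n^{-1/2}(\cos+\sin)\bigl(2\pi(j-1)(k-1)/n\bigr).
\]
Its first row is $\one/\sqrt n$, and its entries are at most $\sqrt{2/n}$ in absolute value. Each column is a unit vector, so $\sum_{j\ge2}|U_{ji}|\ge\sqrt{n/8}$ for every $i$.

Write $y=Ux$, and let $K=\{\|y\|_\infty\le1\}$ and $S=K\cap\{y_1<0\}$. A dilate of $K$ is isotropic. If $x\in\partial_{0,i}S$ and $y_1=t$, then $x-t\sqrt n\,e_i\in K$ by convexity. For a uniform point of $K$ conditioned on $y_1=t$, this event has probability at most
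\[
 \prod_{j\ge2}\left(1-\tfrac12t\sqrt n\,|U_{ji}|\right)_+\le e^{-tn/6}.
\]
A union bound over $i$ gives
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\le\int_0^1\min\{1,ne^{-tn/6}\}\,dt\le\frac{6(1+\log n)}n.\qedhere
\]
\end{proof}

\section{Closing remarks}\label{sec:remarks}

Theorems~\ref{thm:main} and~\ref{thm:upper} settle the first closing question of \cite{F2}. The second question, on the limit $\kappa\to1$, is settled here only in part. Two problems remain.

\begin{enumerate}
\item \emph{The remaining logarithms.} For $Q=B_2^n$, our upper and lower bounds on $\xi_0$ agree up to a constant when $\kappa\ge1+(\log n)/n$. For smaller $\kappa$ they differ by at most $C\sqrt{\log n}$. This factor would disappear if $\xi_0(K)\ge c\,r\,h(K)/n$ held for all convex bodies, which we have not proved. For isotropic bodies we do not know where the worst case lies between $1/n$ and $(\log n)/n$.

\item \emph{Unconditional bodies.} We do not know whether $\xi_0(Q)\ge cn^{-1/2}$ for every unconditional $Q$. Theorem~\ref{thm:euclid}(i) gives this up to $\sqrt{\log n}$ whenever $r\,h(Q)\ge c\sqrt n$, with $r$ the Euclidean inradius. For general $Q$, the obstacle is the term $\sum_i|(T_i-x_i)\partial_i\eta|$ in \eqref{eq:cost}. It can be large where the normal to $\partial Q$ and the displacement concentrate on the same few coordinates.
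\end{enumerate}

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:short}}

\begin{proof}
Let $\mu=\nu|_E/\nu(E)$, and consider the truncated cost
\[
 \mathsf c(x,y)=\tfrac12\min\{|x-y|^2,\delta^2\}.
\]
We use Kantorovich duality for a continuous cost on a compact space \cite[Theorem 5.10]{Villani}. It provides a coupling $\pi$ of $\mu$ and $\nu$ and a continuous function $g$ on $K$ with the following property. If
\[
 \phi(x)=\max_{y\in K}\,[g(y)-\mathsf c(x,y)]\qquad(x\in\R^n),
\]
then $y$ attains the maximum in $\phi(x)$ for $\pi$-almost every pair $(x,y)$.

Add a constant to $g$ so that $\max g=\delta^2/2$. Then
\[
 \phi(x)=\max\Bigl\{0,\ \max_{y\in K}\bigl[g(y)-\tfrac12|x-y|^2\bigr]\Bigr\},
\]
so $\varphi=\phi+|x|^2/2$ is convex. Put $Z=\{x\in K:\phi(x)=0\}$ and $G=E\setminus Z$.

Let $x\in K$ be a point where $\phi$ is differentiable. If a maximizer $y$ has $|x-y|<\delta$, then $g(y)-\frac12|\cdot-\,y|^2$ touches $\phi$ from below at $x$. Thus
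\begin{equation}\label{eq:touch}
 T(x)=y\qquad\text{for every maximizer $y$ with }|x-y|<\delta.
\end{equation}
If $\phi(x)>0$, every maximizer is of this kind. If $\phi(x)=0$, then $x$ minimizes $\phi$, so $T(x)=x$. This proves admissibility and (i). The Aleksandrov Hessian of $\phi$ vanishes at every density point of $Z$ where it exists, which proves (iii).

By \eqref{eq:touch}, $T$ pushes $\mu|_G$ forward to the second marginal of $\pi|_{G\times K}$. This marginal has density at most $2\eta$, so (ii) follows from \ref{T2}.

For (iv), split the pairs $(x,y)\in Z\times K$ into \emph{near} pairs, with $|x-y|<\delta$, and \emph{far} pairs. By \eqref{eq:touch}, $\pi$-almost every near pair has $y=x\in E$. So the near pairs have mass at most $\nu(E)\le4/5$.

For $\pi$-almost every far pair, $y$ lies in the compact set $Y=\{g=\delta^2/2\}$. Moreover, for all $x\in Z$ and $y\in Y$,
\[
 0=\phi(x)\ge\delta^2/2-\mathsf c(x,y).
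\]
Hence $Z$ and $Y$ are at distance at least $\delta$. Suppose that the far pairs had mass at least $1/10$. Then $\nu(Y)\ge1/10$ and $\nu(Z)\ge\nu(E)/10$. Since $\nu\le2\vol$, both sets would have volume at least $\nu(E)/20$, contradicting the choice of $\delta$. Therefore $\mu(Z)\le9/10$, which is (iv).
\end{proof}

\end{document}
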